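\documentclass[twocolumn,aps,pra,amsmath,amssymb]{revtex4-2}
\usepackage{amsthm,bm,bbm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\id}{\mathbbm{1}}
\newcommand{\ket}[1]{|{#1}\rangle}
\newcommand{\av}[1]{\langle{#1}\rangle}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Ex}{\mathbb{E}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\arccot}{arccot}

\begin{document}
\title{Exact classification of the steering ellipsoid zoo by EPR-steerability under general measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The quantum steering ellipsoid of a two-qubit state decides, through the nested tetrahedron condition, whether the state is entangled. In this work, we determine exactly what it decides about Einstein-Podolsky-Rosen (EPR) steering when arbitrary measurements are allowed. We prove that an ellipsoid belongs to some EPR-steerable state if and only if its mean radius, evaluated after a local filter has centered it, exceeds $1/2$. Otherwise, every state with that ellipsoid is unsteerable in both directions and Bell local, even after arbitrary local filtering. This threshold was known for measurements with at most three outcomes, whereas for general measurements and general ellipsoids unsteerability had been established only up to $0.467$. The proof is analytic and uses an explicit ensemble of hidden states. It also identifies all qubit channels, unital or not, that destroy EPR-steering when they act on the trusted party.
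\end{abstract}

\maketitle

\section{Introduction}

When two distant parties, Alice and Bob, share a pair of qubits, a measurement by Alice leaves Bob in a state that depends on her outcome~\cite{Schrodinger1935}. The Bloch vectors she can prepare in this way fill the quantum steering ellipsoid (QSE)~\cite{Jevtic2014}. Such remote preparation counts as Einstein-Podolsky-Rosen (EPR) steering only if Bob cannot attribute it to an ensemble of local hidden states (LHS) fixed before Alice chooses her measurement~\cite{Wiseman2007}.

QSEs have been observed with photons~\cite{Zhang2019}, and Xu {\it et al.}~\cite{Xu2023} realized a zoo of them to display entanglement, discord, steering incompleteness, and one-way EPR-steering. In that zoo, entanglement is read off from a necessary and sufficient geometric condition, while EPR-steering is illustrated by a particular state. A general condition is harder to obtain, because an LHS model has to cover every positive-operator valued measure (POVM). For Bell-diagonal states, the threshold under projective measurements~\cite{Jevtic2015,Nguyen2016} was extended to POVMs first in the Werner case~\cite{ZhangChitambar2024,Renner2024} and recently in general~\cite{Zhang2026,Waves2026}, with Ref.~\cite{Waves2026} also covering certain biased states.

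One ellipsoid, however, is shared by a whole family of states, related by local filters of Alice, and such filters can create EPR-steering. The best result on these families is due to Song and Bae~\cite{SongBae2026}. In terms of the mean radius $\bar s$ defined below, they showed that $\bar s\leq1/2$ rules out EPR-steering behind all filters for measurements with at most three outcomes. For arbitrary POVMs, they obtained this conclusion for $\bar s\leq0.467$, and up to $1/2$ for filtered Werner states. They left the general case open.

Here, we prove that $1/2$ is the exact threshold for every ellipsoid and all POVMs. This settles their question for Theorem~2(c) of Ref.~\cite{SongBae2026}, and contains the Werner and Bell-diagonal thresholds as the unfiltered case. It completes a division of the zoo into four classes, and it yields an exact criterion for qubit channels to destroy EPR-steering from the trusted side.

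The new ingredient is an inequality between averages over two opposite hemispheres. By decomposing it over great circles, we reduce measurements with any number of outcomes to a comparison of two outcomes on a circle, which is then settled by a maximum principle.

\section{Quantum steering ellipsoids}\label{QSE}

A two-qubit state $\rho$ is specified by the matrix $R_{\mu\nu}=\Tr[\rho\,\sigma_\mu\otimes\sigma_\nu]$ with $\sigma_0=\id$, that is,
\beq
R=\begin{pmatrix}1&\bm b^\top\\ \bm a&T\end{pmatrix},
\eeq
where $\bm a$ and $\bm b$ are the local Bloch vectors and $T$ is the correlation matrix. Bob's ellipsoid is
\beq
\cE=\left\{\frac{\bm b+T^\top\bm e}{1+\bm a\cdot\bm e}:\ |\bm e|\leq1\right\}.\label{qse}
\eeq
The state is separable exactly when $\cE$ lies in a tetrahedron contained in the Bloch ball, which is always the case if $\cE$ has zero volume~\cite{Jevtic2014}. We therefore consider {\it nondegenerate} ellipsoids, for which $R$ is invertible and $|\bm a|<1$.

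The center $\bm c$ and orientation matrix $Q$ of $\cE$ are~\cite{Jevtic2014}
\beq
\bm c=\frac{\bm b-T^\top\bm a}{1-|\bm a|^2},\qquad
Q=\bm c\bm c^\top+\frac{T^\top T-\bm b\bm b^\top}{1-|\bm a|^2}.
\eeq
With $\eta=\diag(1,-1,-1,-1)$, they combine into
\beq
M\equiv\begin{pmatrix}1&\bm c^\top\\ -\bm c&Q-\bm c\bm c^\top\end{pmatrix}
=\frac{\eta R^\top\eta R}{1-|\bm a|^2}.\label{M}
\eeq
This matrix has eigenvalues $\lambda_0\geq\lambda_1\geq\lambda_2\geq\lambda_3>0$. The numbers $s_j=\sqrt{\lambda_j/\lambda_0}$ are the normalized Lorentz singular values~\cite{Verstraete2001}, which do not change under invertible local filters $\rho\mapsto(A\otimes B)\rho(A\otimes B)^\dagger$. We define the {\it mean radius} of $\cE$ as
\beq
\bar s=\av{|S\bm u|},\qquad S=\diag(s_1,s_2,s_3),\label{sbar}
\eeq
where $\av{\cdot}$ is the uniform average over unit vectors $\bm u$. If $\cE$ does not touch the Bloch sphere, a filter of Bob centers it at the origin, after which $s_j$ are its semiaxes and $2\bar s$ is its mean width. The relation $|S\bm u|\geq\bm u\cdot S\bm u$ and the Cauchy-Schwarz inequality give
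\beq
\frac{s_1+s_2+s_3}{3}\leq\bar s\leq\sqrt{\frac{s_1^2+s_2^2+s_3^2}{3}}.\label{bounds}
\eeq

Finally, $\rho$ is unsteerable from Alice to Bob if there is one family of positive operators $\tau_\lambda$ such that every POVM $\{E_k\}$ has response probabilities $P(k|\lambda)$ with
\beq
\Tr_A[\rho\,E_k\otimes\id]=\int P(k|\lambda)\,\tau_\lambda\,d\mu(\lambda).\label{lhs}
\eeq
Finitely many outcomes suffice~\cite{Chiribella2007}. A filter $B$ of Bob preserves Eq.~(\ref{lhs}), with $\tau_\lambda$ replaced by $B\tau_\lambda B^\dagger$. An invertible filter of Alice preserves $\cE$ but moves $\bm b$ inside it.

\section{The steering ellipsoid zoo}\label{zoo}

Our main result is the following counterpart of the nested tetrahedron condition.

\begin{theorem}\label{main}
Let $\rho$ be a two-qubit state whose ellipsoid $\cE$ is nondegenerate and has mean radius $\bar s$.

(a) If $\bar s\leq1/2$, then $\rho$ is unsteerable in both directions under all POVMs. So is every state obtained from one copy of $\rho$ by local operations, classical communication, and postselection.

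(b) If $\bar s>1/2$, then an invertible filter of Alice turns $\rho$ into a state with the same ellipsoid that is EPR-steerable from Alice to Bob by projective measurements.
\end{theorem}

Part (a) is the new statement, while part (b) follows from earlier work~\cite{Jevtic2015,SongBae2026,SongBaePure,ZhangChen2026}. Since an LHS model is also a local hidden variable model, no state in part (a) has hidden Bell nonlocality, a property first established for some entangled Werner states in Ref.~\cite{Hirsch2016}.

Two known results describe the ellipsoids above the threshold. An entangled state whose ellipsoid touches the Bloch sphere is EPR-steerable in both directions by projective measurements~\cite{SongBaePure,ZhangChen2026}. If the ellipsoid does not touch the sphere, some invertible filter of Alice makes the state unsteerable from Alice to Bob under all POVMs~\cite[Theorem~1]{SongBae2026}. Together with Theorem~\ref{main}, they place every QSE in exactly one of the classes of Table~\ref{classes}.

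\begin{table}[htbp]
\caption{\label{classes}The zoo under general measurements. Classes II--IV consist of ellipsoids that violate the nested tetrahedron condition. Steering is from Alice to Bob.}
\begin{ruledtabular}
\begin{tabular}{cll}
Class&Ellipsoid&States with this ellipsoid\\ \hline
I&Nested tetrahedron&All separable\\
II&$\bar s\leq1/2$&Entangled, none steerable\\
III&$\bar s>1/2$, $s_1<1$&Some steerable, some not\\
IV&$s_1=1$ (touching)&All steerable
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Hidden-state model}\label{model}

Theorem~\ref{main}(a) rests on a statement about Bob's qubit alone. Let $S$ be any positive definite diagonal matrix with $\bar s=\av{|S\bm u|}\leq1/2$, and let $\cE_S=\{S\bm x:|\bm x|\leq1\}$. Write a given point of $\cE_S$ as $\bm b=tS\bm n$, with $|\bm n|=1$ and $0\leq t\leq1$. We label the hidden states by a uniformly random unit vector $\bm u$ and take
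\beq
\tau(\bm u)=\frac{\kappa(\bm u)}{2}\left[m(\bm u)\id+2(S\bm u)\cdot\bm\sigma\right],\label{ensemble}
\eeq
with
\beq
m(\bm u)=|S\bm u|/\bar s,\qquad \kappa(\bm u)=1+t\sgn(\bm n\cdot\bm u).
\eeq
These operators are positive because $\bar s\leq1/2$. For $t=0$ and $\bar s=1/2$ they form the ensemble of Refs.~\cite{Jevtic2015,Nguyen2016}. The hemisphere weight $\kappa$ is suggested by the way Ref.~\cite{ZhangChitambar2024} splits POVMs for Werner states.

\begin{theorem}\label{nested}
For every finite convex decomposition $\bm b=\sum_kp_k\bm b_k$ with $\bm b_k\in\cE_S$, there are response probabilities $P(k|\bm u)$ such that
\beq
\frac{p_k}{2}(\id+\bm b_k\cdot\bm\sigma)=\av{P(k|\bm u)\,\tau(\bm u)}.\label{goal}
\eeq
\end{theorem}

To prove it, denote by $\av{\cdot}_\uparrow$ and $\av{\cdot}_\downarrow$ the normalized averages over the hemispheres $\bm n\cdot\bm u>0$ and $\bm n\cdot\bm u<0$, and by $\bm z^\perp$ the part of a vector $\bm z$ orthogonal to $\bm n$. We need the following inequality, which is proved in the Supplementary materials.

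\begin{proposition}\label{hemi}
Let $w_k(\bm u)=\alpha_km(\bm u)+\bm z_k\cdot\bm u$ be finitely many functions with $\alpha_k\in\mathbb R$ and $\bm z_k\in\mathbb R^3$. Put $F=\max_kw_k$ and $f_k=F-w_k$. Then there is a vector $\bm\zeta\perp\bm n$ such that, for all $k$,
\beq
|\bm\zeta-\bm z_k^\perp|^2\leq4\av{f_k}_\uparrow\av{f_k}_\downarrow.\label{key}
\eeq
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{nested}]
Write $\bm b_k=S\bm x_k$, so that $|\bm x_k|\leq1$ and $\sum_kp_k\bm x_k=t\bm n$. Equation~(\ref{goal}) becomes
\beq
p_k(1,\bm x_k)=\av{P(k|\bm u)\,\kappa(\bm u)\,(m(\bm u),2\bm u)}.\label{vector}
\eeq
We use the standard dual form of this problem~\cite{Nguyen2018,Zhang2026}. As $P$ varies, the tuples on the right form a convex set, which is compact because the response functions are weak-$*$ compact. Pair the $k$th entry with a test vector $(\alpha_k,\bm z_k/2)$ and sum over $k$. The maximum over $P$ is then $\av{\kappa F}$. By the separation theorem, it suffices to show for all test vectors that
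\beq
\sum_kp_k\left(\alpha_k+\tfrac12\bm z_k\cdot\bm x_k\right)\leq\av{\kappa F}.\label{dual}
\eeq

Take $\bm\zeta$ from Proposition~\ref{hemi} and set
\beq
\alpha=\frac{\av F_\uparrow+\av F_\downarrow}{2},\quad
\bm z=\bm\zeta+(\av F_\uparrow-\av F_\downarrow)\bm n.
\eeq
Since $m$ is even with $\av m=1$, we have $\av{w_k}_{\uparrow,\downarrow}=\alpha_k\pm\bm z_k\cdot\bm n/2$. Therefore
\begin{align}
2(\alpha-\alpha_k)&=\av{f_k}_\uparrow+\av{f_k}_\downarrow\geq0,\\
(\bm z-\bm z_k)\cdot\bm n&=\av{f_k}_\uparrow-\av{f_k}_\downarrow .
\end{align}
With Eq.~(\ref{key}), these give $|\bm z-\bm z_k|\leq2(\alpha-\alpha_k)$, and hence $\alpha_k+\bm z_k\cdot\bm x_k/2\leq\alpha+\bm z\cdot\bm x_k/2$. The left side of Eq.~(\ref{dual}) is thus at most $\alpha+t\,\bm z\cdot\bm n/2=\av{\kappa F}$.
\end{proof}

The ensemble~(\ref{ensemble}) depends on $\bm b$ but not on its decomposition, so it serves all of Alice's measurements at once. Theorem~\ref{main} follows by filtering the state to Bell-diagonal form, as detailed in the Supplementary materials.

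\section{Results for states and channels}\label{results}

We first classify the ideal states $\rho_1$--$\rho_8$ of Ref.~\cite{Xu2023}. The ellipsoids of $\rho_5$--$\rho_8$ are degenerate and lie in class I. The other four states have a single coherence in the computational basis. If it is $\rho_{00,11}$, diagonal filters equalize the populations in pairs, and the numbers $s_j$ are, up to order,
\beq
\frac{|\rho_{00,11}|}{D+D'},\quad\frac{|\rho_{00,11}|}{D+D'},\quad\frac{|D-D'|}{D+D'},\label{xstate}
\eeq
with $D=\sqrt{\rho_{00,00}\,\rho_{11,11}}$ and $D'=\sqrt{\rho_{01,01}\,\rho_{10,10}}$. The same formula holds for the coherence $\rho_{01,10}$.

The pure state $\rho_1$ is therefore in class IV. The Werner states $\rho_2$ have $\bar s=p$, and lie in class I for $p=1/5,1/3$ and in class II for $p=1/2$. The state $\rho_3$ has $s_j=0.55$ and is in class III. For $\rho_4$ we find
\beq
(s_1,s_2,s_3)=\frac{(2,\,2,\,2\sqrt2-1)}{2\sqrt2+1}.
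\eeq
Equation~(\ref{bounds}) gives $\bar s\geq(3+2\sqrt2)/(3+6\sqrt2)>1/2$, so this ellipsoid is also in class III.

Theorem~\ref{nested} makes no assumption on Alice's system, and thus also applies beyond two qubits.

\begin{corollary}\label{channel}
(a) Let Bob hold a qubit and Alice any finite-dimensional system. If all of Bob's steered states lie in a nondegenerate QSE with $\bar s\leq1/2$, then Alice cannot EPR-steer Bob with any POVMs.

(b) A qubit channel acting on Bob makes every input state unsteerable from Alice to Bob under all POVMs if and only if its image of the Bloch ball is degenerate or has $\bar s\leq1/2$.
\end{corollary}

\begin{proof}
In (a), an invertible filter of Bob maps the QSE onto $\cE_S$, and Theorem~\ref{nested} applies. In (b), the image is the QSE of the Choi state of the channel, and it contains the steered states of every output. If it is degenerate, the Choi state is separable and the channel breaks entanglement. If $\bar s\leq1/2$, part (a) applies. If $\bar s>1/2$, Theorem~\ref{main}(b) gives a filter of Alice that makes the Choi state steerable, and the filtered state is the output for a pure input.
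\end{proof}

As a nonunital example, consider amplitude damping with decay probability $\gamma\in(0,1)$ towards a thermal state with excited population $q$. Equation~(\ref{xstate}) gives $(s_1,s_2,s_3)=(s,s,s^2)$, where
\beq
s=\sqrt{1+\nu^2}-\nu,\qquad\nu=\gamma\sqrt{\frac{q(1-q)}{1-\gamma}}.
\eeq
Evaluating Eq.~(\ref{sbar}), we find that no source and no POVMs can demonstrate EPR-steering of the damped qubit exactly when
\beq
s^2+\frac{s\arccos s}{\sqrt{1-s^2}}\leq1,
\eeq
that is, when $\nu\geq\nu_*\approx0.586$.

Finally, the icosahedron settings of Refs.~\cite{Zhang2019,Xu2023} always determine $\bar s$. With the origin at $\bm b$, the surface of a nondegenerate QSE reads $\bm x^\top N\bm x+2\bm l\cdot\bm x=1$. A projective measurement along $\bm e$ gives two surface points $r_+\bm d$ and $-r_-\bm d$, with a unit vector $\bm d\propto(T-\bm a\bm b^\top)^\top\bm e$. They satisfy
\beq
\bm d^\top N\bm d=\frac1{r_+r_-},\qquad2\bm l\cdot\bm d=\frac1{r_+}-\frac1{r_-}.
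\eeq
These linear equations fix $N$ and $\bm l$ exactly when the matrices $\bm e\bm e^\top$ span all symmetric matrices, which requires at least six settings. The six icosahedral axes do so, because the Gram matrix of their $\bm e\bm e^\top$ has diagonal entries $1$ and off-diagonal entries $1/5$, and is invertible.

\section{Discussion and Conclusion}

We have proved that a nondegenerate steering ellipsoid belongs to an EPR-steerable state if and only if $\bar s>1/2$, whether Alice uses projective measurements or arbitrary POVMs. In particular, once local filters are allowed, POVMs reveal EPR-steering in no more two-qubit states than projective measurements do.

Our result does not decide which individual states of a class III ellipsoid are steerable, since this depends on the position of $\bm b$. Nor does it decide whether POVMs can outperform projective measurements on one such state without filtering. It would also be of interest to find explicit response functions for the ensemble~(\ref{ensemble}), whose existence we have obtained by duality.

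\clearpage
\onecolumngrid
\setcounter{equation}{0}
\renewcommand\theequation{S\arabic{equation}}

\section*{Supplementary materials}

\subsection{Proof of Theorem~\ref{main} from Theorem~\ref{nested}}

Invertible filters act as $R\mapsto|\det A\det B|\,L_ARL_B^\top$, where $L_A$ and $L_B$ are proper Lorentz transformations~\cite{Verstraete2001}. They change $\eta R^\top\eta R$ by a similarity transformation and the factor $|\det A\det B|^2$, and so preserve the ratios of its eigenvalues. We distinguish two cases, which also confirm that these eigenvalues are positive.

{\it The ellipsoid does not touch the Bloch sphere.} We recall the normal form~\cite{Verstraete2001,Leinaas2006}. Alice's reduced state is invertible and no steered state is pure, so the expectation of $\rho$ in pure product states is at least some $\epsilon>0$. Hence $\Tr[\rho\,K\otimes K']\geq\epsilon\Tr K\Tr K'$ for positive $K,K'$, and the left side attains a minimum on $\det K=\det K'=1$. By stationarity, the filter $\sqrt K\otimes\sqrt{K'}$ makes both marginals maximally mixed. Local unitaries then diagonalize the correlation matrix. Thus
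\beq
\rho\propto(A\otimes B)\,\chi\,(A\otimes B)^\dagger,\qquad
\chi=\frac14\Big(\id\otimes\id+\sum_jt_j\,\sigma_j\otimes\sigma_j\Big),
\eeq
with $A$ and $B$ invertible. For $\chi$ we have $M=\diag(1,t_1^2,t_2^2,t_3^2)$, so that $|t_j|=s_j$ after ordering, and both of its ellipsoids equal $\cE_S$. Here $s_1<1$, because Bob's filter maps pure states to pure states.

Let $\bar s\leq1/2$, and consider any state proportional to $(A'\otimes B')\chi(A'\otimes B')^\dagger$, where $A'$ and $B'$ need not be invertible or square. A POVM $\{E_k\}$ prepares operators proportional to $B'\varrho_kB'^\dagger$, with
\beq
\varrho_k=\Tr_A[\chi\,(A'^\dagger E_kA')\otimes\id].
\eeq
Each $\varrho_k$ is a nonnegative multiple of a state in $\cE_S$, and $\sum_k\varrho_k$ does not depend on the POVM. Theorem~\ref{nested} gives one ensemble that reproduces the $\varrho_k$ for all POVMs, and conjugating it by $B'$ gives an LHS model. The opposite direction follows from the exchange symmetry of $\chi$. The output of any postselected single-copy protocol of local operations and classical communication is a mixture of such states, and mixtures preserve LHS models. This proves (a).

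Let $\bar s>1/2$. In the state $\chi$, for each unit vector $\bm u$, Alice has a spin observable whose correlation with Bob's $\bm u\cdot\bm\sigma$ equals $|S\bm u|$. The average correlation is $\bar s$. A hidden state with Bloch vector $\bm r$ contributes at most $\av{|\bm r\cdot\bm u|}\leq1/2$, so $\chi$ is steerable by projective measurements~\cite{Jevtic2015}. So is $(\id\otimes B)\chi(\id\otimes B)^\dagger$, which arises from $\rho$ by the filter $A^{-1}$. This proves (b).

{\it The ellipsoid touches the Bloch sphere.} Now $\rho$ annihilates a product vector, which we take to be $\ket{10}$. The filter $\diag(\epsilon,1)\otimes\diag(1/\epsilon,1)$ preserves $\det R$ and the spectrum of $\eta R^\top\eta R$. As $\epsilon\to0$, the unnormalized filtered state tends to the compression of $\rho$ onto the span of $\ket{00}$ and $\ket{11}$. The limit has $\det R\neq0$, so its coherence is nonzero and it is entangled. Hence $\rho$ is entangled. Equation~(\ref{xstate}) with $D'=0$ gives $s_1=1$ and $s_2=s_3>0$, and therefore $\bar s>\av{|u_1|}=1/2$. Only (b) can apply, and it holds because $\rho$ itself is steerable by projective measurements~\cite{SongBaePure,ZhangChen2026}. \qed

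\subsection{An inequality on the circle}

Write $[x]_+=\max\{x,0\}$ and $\bm u(\theta)=(\cos\theta,\sin\theta)$. We identify a function $f(\theta)$ on the unit circle with its positively homogeneous extension $f(x,y)$ of degree one, and call it convex if this extension is convex. For continuous $f\geq0$, define $g_f\geq0$ and $h_f$ by
\begin{align}
g_f(\varphi)^2&=\frac4\pi\int_\varphi^{\varphi+\pi}\!d\theta\int_{\varphi-\pi}^{\varphi}\!d\theta'\,f(\theta)f(\theta')\,|\sin(\theta-\theta')|,\label{gdef}\\
h_f(\varphi)&=\frac2\pi\int_0^{2\pi}f(\theta)\cos(\theta-\varphi)\,d\theta .
\end{align}
The function $g_f$ is nondecreasing in $f$, has period $\pi$, and is unchanged when $f$ is shifted by $\pi$. Let a dot denote $d/d\varphi$. Differentiating the limits of integration in Eq.~(\ref{gdef}) gives
\beq
\frac{d}{d\varphi}\,g_f^2=2\,[f(\varphi)-f(\varphi+\pi)]\,\dot h_f,\qquad\ddot h_f=-h_f.\label{ode}
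\eeq
For $f=[\bm r\cdot\bm u]_+$, both $h_f(\varphi)$ and $f(\varphi)-f(\varphi+\pi)$ equal $\bm r\cdot\bm u(\varphi)$. Moreover, $g_f$ vanishes where $\bm r\cdot\bm u(\varphi)=0$, since $f$ then vanishes on one of the two half circles. Integrating Eq.~(\ref{ode}) yields
\beq
g_{[\bm r\cdot\bm u]_+}(\varphi)=|\bm r\cdot\bm u(\varphi)|.\label{linear}
\eeq

\begin{lemma}\label{convex}
Let $f\geq0$ be convex. Then $g_f(\varphi)\geq f(\varphi)$. If $f$ is positive and differentiable at $\varphi$ and vanishes near $\varphi+\pi$, then also $g_f(\varphi)\geq h_f(\varphi)$.
\end{lemma}

\begin{proof}
A subgradient $\bm r$ of $f$ at $\bm u(\varphi)$ satisfies $f\geq[\bm r\cdot\bm u]_+$ and $\bm r\cdot\bm u(\varphi)=f(\varphi)$. The first claim follows from monotonicity and Eq.~(\ref{linear}).

For the second claim, rotate and rescale so that $\varphi=0$ and $f(1,0)=1$, and abbreviate $g=g_f(0)$ and $h=h_f(0)$. Since $g\geq1$, we may assume $h>1$.

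The convex functions $x\mapsto f(x,\pm1)$ vanish for large negative $x$, and their slopes tend to $1$ as $x\to\infty$. Their right derivatives are thus the distribution functions of random variables $X$ and $X'$ that are bounded below, and
\beq
f(x,1)=\Ex[x-X]_+,\qquad f(x,-1)=\Ex[x-X']_+ .
\eeq
Put $x_0=-\partial_yf(1,0)$. Homogeneity gives $x-f(x,\pm1)\to\pm x_0$ as $x\to\infty$, so $\Ex X=x_0$ and $\Ex X'=-x_0$. With $\arccot$ taking values in $(0,\pi)$, define
\beq
\Theta=\arccot X,\quad\Theta'=\arccot X',\quad\vartheta=\arccot x_0,\quad\vartheta'=\pi-\vartheta,\quad\beta=\Ex\Theta,\quad\beta'=\Ex\Theta'.
\eeq
On $(0,\pi)$ we have $f(\theta)=\Ex[\cos\theta-X\sin\theta]_+$, and the bracket is positive for $\theta<\Theta$. Direct integration gives
\beq
2\int_0^\pi f(\theta)\cos\theta\,d\theta=\beta,\qquad
2\int_0^\pi f(\theta)\sin\theta\,d\theta=1-\Ex(X\Theta).
\eeq
The same formulas hold for $f(-\theta)$ with primed quantities. In particular, $\pi h=\beta+\beta'$, so $h\leq2$. Since $\arccot$ is decreasing, the negated covariances
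\beq
q=x_0\beta-\Ex(X\Theta),\qquad q'=-x_0\beta'-\Ex(X'\Theta')
\eeq
are nonnegative. Dropping the absolute value in Eq.~(\ref{gdef}), we obtain
\beq
\pi g^2\geq\beta'[1-\Ex(X\Theta)]+\beta[1-\Ex(X'\Theta')]=\pi h+\beta'q+\beta q'.\label{glower}
\eeq

We next bound $q$ and $q'$ from below. The derivative of $1/\arccot x$ is $(\sin\theta/\theta)^2$ at $\theta=\arccot x$, which increases with $x$. This function is therefore convex, and
\beq
\frac1\Theta\geq\frac1\vartheta+\frac{\sin^2\vartheta}{\vartheta^2}(X-x_0).
\eeq
Multiplying by $\vartheta\Theta$ and averaging gives $\beta-\vartheta\leq q\sin^2\vartheta/\vartheta$. We also have $2\sin^2\vartheta\leq\vartheta\vartheta'$. Indeed, by symmetry take $\vartheta\leq\pi/2$. Then $2\vartheta^2\leq\vartheta\vartheta'$ for $\vartheta\leq1$, while $\vartheta\vartheta'\geq\pi-1>2$ for $\vartheta\geq1$. Setting $\delta=\beta-\vartheta$ and $\delta'=\beta'-\vartheta'$, and treating the primed quantities in the same way, we conclude that
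\beq
q\geq2\delta/\vartheta',\qquad q'\geq2\delta'/\vartheta .
\eeq

Now $\delta+\delta'=\pi(h-1)>0$, so by symmetry we may assume $\delta>0$. If $\delta'\geq0$, then $\beta\geq\vartheta$ and $\beta'\geq\vartheta'$, which gives $\beta'q+\beta q'\geq2(\delta+\delta')$. If $\delta'<0$, the same bound follows from
\beq
\beta'q\geq2\delta+2\delta'\,\frac{\delta}{\vartheta'}\geq2(\delta+\delta'),
\eeq
where we used $\delta\leq\pi-\vartheta=\vartheta'$. In both cases Eq.~(\ref{glower}) gives $g^2\geq3h-2$, and $3h-2\geq h^2$ because $1<h\leq2$.
\end{proof}

\begin{lemma}\label{circle}
Let $m$ be a norm on the plane that is smooth away from the origin, let $\ell$ be linear, and let $w=\ell+\alpha m$ with $\alpha\in\mathbb R$. Then, for every $\varphi$,
\beq
g_{[w]_+}(\varphi)+g_{[-w]_+}(\varphi)\geq2|\ell(\varphi)|.\label{two}
\eeq
\end{lemma}

\begin{proof}
For $\alpha=0$ this is Eq.~(\ref{linear}). Otherwise, changing the sign of $w$ and rescaling $m$, we may take $\alpha=1$. Set
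\beq
f_1=[\ell+m]_+,\qquad f_2=[\ell-m]_+,\qquad g_j=g_{f_j},\qquad h_j=h_{f_j}.
\eeq
The function $f_1$ is convex. Because $m$ is even, $f_2$ is $[-w]_+$ shifted by $\pi$, so $g_2=g_{[-w]_+}$ and $h_2=-h_{[-w]_+}$. An even function has no first harmonic, and hence
\beq
h_1+h_2=\frac2\pi\int_0^{2\pi}w(\theta)\cos(\theta-\varphi)\,d\theta=2\ell.\label{hsum}
\eeq
As $g_1$ and $g_2$ have period $\pi$, it suffices to prove that $\Delta=g_1+g_2-2\ell$ is nonnegative everywhere.

Let $I$ be the open arc, possibly empty, on which $\ell>m$. Outside $I$, Lemma~\ref{convex} gives $g_1\geq\ell+m\geq2\ell$, so $\Delta\geq0$ there. For $\varphi\in I$, both $f_j$ are positive and smooth near $\varphi$ and vanish near $\varphi+\pi$. Therefore, on $I$,
\beq
f_1+f_2=2\ell,\qquad g_1\geq\max\{f_1,h_1\},\qquad g_2>0.\label{onI}
\eeq
Put $\omega_j=\dot h_j/g_j$. Equation~(\ref{ode}) gives
\beq
\dot g_j=f_j\omega_j,\qquad\dot\omega_j=-\frac{h_j+\omega_j^2f_j}{g_j}.\label{omega}
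\eeq
By Eq.~(\ref{hsum}), $\dot\Delta=\sum_j(f_j-g_j)\omega_j$. By Eq.~(\ref{onI}), $\Delta=\sum_j(g_j-f_j)$. Combining them,
\beq
\dot\Delta+\omega_1\Delta=(f_2-g_2)(\omega_2-\omega_1).\label{Delta}
\eeq

Suppose that $\Delta$ is negative somewhere. Since $g_1\geq f_1\geq2m>0$ on the closure of $I$, the function $\omega_1$ is continuous there and has an antiderivative $\Omega$. Then $e^\Omega\Delta$ is nonnegative at the endpoints of $I$ and attains a negative minimum at some $\varphi_0\in I$. At this point, $\Delta<0$ together with Eqs.~(\ref{hsum}) and~(\ref{onI}) forces
\beq
g_2<2\ell-g_1\leq\min\{f_2,h_2\}.
\eeq
The left side of Eq.~(\ref{Delta}) vanishes at $\varphi_0$, so $\omega_1$ and $\omega_2$ take a common value $\omega$ there. Equation~(\ref{omega}) then gives
\beq
\dot\omega_2(\varphi_0)<-(1+\omega^2)\leq\dot\omega_1(\varphi_0).
\eeq
Immediately to the right of $\varphi_0$ we thus have $\omega_2<\omega_1$ and $f_2>g_2$. By Eq.~(\ref{Delta}), $e^\Omega\Delta$ strictly decreases there, which contradicts minimality.
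\end{proof}

\subsection{Proof of Proposition~\ref{hemi}}

Choose coordinates with $\bm n=(0,0,1)$. For $\phi\in[0,\pi)$ and $y\in\mathbb R$, let
\beq
\bm d=(\cos\phi,\sin\phi,0),\qquad\bm d'=(-\sin\phi,\cos\phi,0),\qquad r=\sqrt{1+y^2},
\eeq
and consider the great circle
\beq
\bm u(\theta)=\cos\theta\,\bm d+\sin\theta\,\frac{\bm n+y\bm d'}{r}.
\eeq
It lies in the upper hemisphere for $0<\theta<\pi$ and in the lower one for $-\pi<\theta<0$. For a continuous $f\geq0$ on the sphere, let $G(f)$ be the value at $\varphi=0$ of the function $g$ in Eq.~(\ref{gdef}), computed for the restriction of $f$ to this circle. In this subsection, $\Ex$ averages over circles, with $\phi$ uniform and $y$ independent of density $1/(2r^3)$. We claim that
\beq
\av f_\uparrow\av f_\downarrow=\frac18\,\Ex\,G(f)^2.\label{BP}
\eeq

To see this, extend $f$ homogeneously with degree one. Central projection of each hemisphere onto its tangent plane at the pole gives
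\beq
\av f_{\uparrow,\downarrow}=\frac1{2\pi}\int_{\bm\xi\perp\bm n}\frac{f(\pm(\bm n+\bm\xi))}{(1+|\bm\xi|^2)^2}\,d^2\xi .
\eeq
Describe a pair of points by the line through them, $\bm\xi=y\bm d'+x\bm d$ and $\bm\xi'=y\bm d'+x'\bm d$. The planar Blaschke-Petkantschin formula~\cite{Santalo} states that $d^2\xi\,d^2\xi'=|x-x'|\,dx\,dx'\,dy\,d\phi$. Substitute $x=r\cot\theta$ and $x'=r\cot\theta'$, with $\theta\in(0,\pi)$ and $\theta'\in(-\pi,0)$. Then
\beq
\frac{f(\bm n+\bm\xi)}{(1+|\bm\xi|^2)^2}\,|dx|=\frac{f(\bm u(\theta))\,|\sin\theta|}{r^2}\,d\theta,\qquad
|x-x'|=\frac{r\,|\sin(\theta-\theta')|}{|\sin\theta\sin\theta'|},
\eeq
and the first identity also holds for the lower hemisphere with $\theta'$ in place of $\theta$. Consequently,
\beq
\av f_\uparrow\av f_\downarrow=\frac1{4\pi^2}\int_0^\pi d\phi\int_{-\infty}^\infty\frac{dy}{r^3}\;\frac\pi4\,G(f)^2,
\eeq
which is Eq.~(\ref{BP}).

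Now fix a circle. The restriction of $m$ to its plane is a smooth norm. For any two indices $k$ and $l$, we have $f_k\geq[w_l-w_k]_+$ and $f_l\geq[w_k-w_l]_+$. Monotonicity of $G$ and Lemma~\ref{circle}, applied to $w=w_k-w_l$, give
\beq
G(f_k)+G(f_l)\geq2\,|(\bm z_k-\bm z_l)\cdot\bm d|.
\eeq
The intervals with centers $\bm z_k\cdot\bm d$ and radii $G(f_k)/2$ therefore meet in pairs, and so they have a common point. As in McShane's extension formula~\cite{McShane1934}, one such point is
\beq
\Gamma=\min_l\left\{\bm z_l\cdot\bm d+\tfrac12G(f_l)\right\}.
\eeq
It is a bounded continuous function of $(\phi,y)$, and $|\Gamma-\bm z_k\cdot\bm d|\leq G(f_k)/2$ for all $k$.

Finally, define $\bm\zeta=2\,\Ex(\Gamma\bm d)$, which is orthogonal to $\bm n$. Since $2\,\Ex(\bm d\bm d^\top)$ is the projector onto the equatorial plane,
\beq
\bm\zeta-\bm z_k^\perp=2\,\Ex\left[(\Gamma-\bm z_k\cdot\bm d)\,\bm d\right].
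\eeq
The two nonzero components of $\sqrt2\,\bm d$ are orthonormal with respect to $\Ex$. Bessel's inequality and Eq.~(\ref{BP}) then yield
\beq
|\bm\zeta-\bm z_k^\perp|^2\leq2\,\Ex(\Gamma-\bm z_k\cdot\bm d)^2\leq\frac12\,\Ex\,G(f_k)^2=4\av{f_k}_\uparrow\av{f_k}_\downarrow,
\eeq
which is Eq.~(\ref{key}). \qed

\end{document}
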